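\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1. #2}}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\trdeg}{trdeg}

\title{An elementary proof of the degree formula for canonical
$p$-dimensions of split groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Zainoulline's formula for the canonical
$p$-dimension of a split group in terms of the degrees of Kac's basic
invariants. The proof starts from the definition and works for every prime.
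The two theorems on which the formula has so far rested are obtained along
the way, one from the Frobenius map and the other from hyperplane sections.
\end{abstract}

Canonical dimension goes back to Berhuy and Reichstein \cite{BR}, and its
version at a prime $p$ to Karpenko and Merkurjev \cite{KM}.
Let $G$ be a split semisimple group over a field $F$, and let $E$ be a right
$G$-torsor over an extension $K$ of $F$. A field $M\supset K$ is a
\emph{splitting field} of $E$ if $E(M)\neq\emptyset$. It is
\emph{$p$-generic} if for every splitting field $L$ there are a finite
extension $L'/L$ of degree prime to $p$ and a $K$-place from $M$ to $L'$,
that is, a valuation ring $\mathcal O\supset K$ of $M$ with a local
$K$-homomorphism $\mathcal O\to L'$. The least transcendence degree over $K$
of a $p$-generic splitting field is denoted by $\cd_p(E)$, and $\cd_p(G)$ is
the maximum of $\cd_p(E)$ over all $K$ and $E$.

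Fix a split maximal torus $T$ of dimension $n$ and a Borel subgroup
$B\supset T$. The dimension $N$ of $X=G/B$ is the number of positive roots.
Write $\Ch=\CH/p$. Sending a character $\chi$ to the first Chern class of
the associated line bundle $\mathcal L_\chi$ gives the characteristic map
\begin{equation}
\phi\colon S=S^*(\hat T)\otimes\ff_p=\ff_p[x_1,\ldots,x_n]\to\Ch^*(X).
\end{equation}
Let $I$ be its kernel, $R$ its image, and $\tau$ the largest degree with
$R^\tau\neq0$. The members of a minimal system $f_1,\ldots,f_m$ of
homogeneous generators of $I$ are the \emph{basic polynomial invariants
modulo $p$} of Kac \cite{Kc}. Their degrees $d_{1,p}\le\ldots\le d_{m,p}$
do not depend on the system chosen.

Zainoulline \cite[Theorem~1]{Za} expressed $\cd_p(G)$ through these degrees,
for $G$ simple and $p$ an odd torsion prime, by combining two theorems.
The first is the equality
\begin{equation}\label{km}
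\cd_p(G)=N-\tau
\end{equation}
of \cite[Theorem~6.9]{KM}. The second says that $f_1,\ldots,f_m$ is a regular
sequence (see \cite{Kc} and \cite[Cor.~3.9]{NNS}). The recent account
\cite[Thm.~2.13, Cor.~2.15]{RZ}, which covers all primes for simply connected
groups, quotes the same two theorems, with a reference to \cite{Ki} for the
second. Our purpose is to prove the formula directly, assuming neither.

Apart from textbook facts, we use only the following classical description of
$\CH(X)$ and $\phi$, see \cite{De73} and \cite{De74}. The Schubert classes
form a basis of $\CH(X)$ over every extension of $F$, and the intersection
pairing is unimodular. For a simple root $\alpha$ with reflection $s$, the
operator $\Delta=(1-s)/\alpha$ acts on the integral ring $S^*(\hat T)$, hence
on $S$. It lowers degrees by one and satisfies
\begin{equation}\label{leib}
\Delta(uf)=\Delta(u)f+s(u)\Delta(f),\qquad s(u)=u-\alpha\Delta(u).
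\end{equation}
If $f$ is homogeneous of degree $d$, the Schubert coordinates of $\phi(f)$
are, up to sign, the constants $\Delta_1\cdots\Delta_d(f)$ given by the
reduced words of length $d$, and non-reduced words give zero. Hence, for
homogeneous $f$ of positive degree,
\begin{equation}\label{dem}
f\in I\iff \Delta(f)\in I\ \text{ for all simple roots }\alpha.
\end{equation}
In particular, $I$ is stable under every $\Delta$, and so under every $s$.

\begin{thm}\label{main}
Let $G$ be a split semisimple group of rank $n$ with $N$ positive roots over
any field, and let $p$ be any prime. Then there are exactly $n$ basic
polynomial invariants modulo $p$, they form a regular sequence, and
$$
\cd_p(G)=N+n-(d_{1,p}+\ldots+d_{n,p}).
$$
\end{thm}

\begin{proof}
Steps 1 and 2 compute $\tau$, and Steps 3 and 4 prove \eqref{km}.
Following Lech, call $g_1,\ldots,g_m\in S$ \emph{independent} if
$\sum u_jg_j=0$ implies that all $u_j$ lie in the ideal $(g_1,\ldots,g_m)$.

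\step{1}{The elements $f_1,\ldots,f_m$ are independent.}
Otherwise, choose a homogeneous relation $\sum u_jf_j=0$ of least degree in
which some coefficient is not in $I$. Let $k$ be the \emph{largest} index with
$u_k\notin I$. As the system of generators is minimal, $u_k$ is not a
constant. By \eqref{dem} there is a $\Delta$ with $\Delta(u_k)\notin I$.
Each $\Delta(f_j)$ lies in $I$ and has smaller degree than $f_j$, so
$\Delta(f_j)=\sum_{i<j}a_{ij}f_i$ with homogeneous $a_{ij}$. Applying
$\Delta$ to the relation and using \eqref{leib}, we get
$$
\sum_i\Big(\Delta(u_i)+\sum_{j>i}a_{ij}\,s(u_j)\Big)f_i=0.
$$
Since $s(u_j)\in I$ for $j>k$, the coefficient of $f_k$ is not in $I$.
But this relation has smaller degree, a contradiction.

\step{2}{The sequence $f_1,\ldots,f_m$ is regular, $m=n$, and
$\tau=\sum(d_{i,p}-1)$.}
We make two observations.

(a) \emph{If $q$ is a power of $p$, then $f_1^q,\ldots,f_m^q$ are
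independent.} Each $u\in S$ can be written uniquely as
$\sum_\mu\mu\,u_\mu^q$, where $\mu$ runs over the monomials with all exponents
less than $q$. So $\sum_j u_jf_j^q=0$ gives $\sum_j u_{j,\mu}f_j=0$ for each
$\mu$. By Step~1 all $u_{j,\mu}$ lie in $I$, whence
$u_j\in(f_1^q,\ldots,f_m^q)$.

(b) \emph{If $gh,g_2,\ldots,g_m$ are independent, then so are
$g,g_2,\ldots,g_m$.} Let $u_1g+\sum_{j>1}u_jg_j=0$. Multiplying by $h$, we see
that $u_1=v_1gh+\sum_{j>1}v_jg_j$ for some $v_j\in S$. Substitution gives
$$
(v_1g)\,gh+\sum_{j>1}(u_j+v_jg)\,g_j=0.
$$
Thus $u_j+v_jg\in(gh,g_2,\ldots,g_m)$ for $j>1$, and all of $u_1,\ldots,u_m$
lie in $(g,g_2,\ldots,g_m)$.

Now let $u$ be homogeneous with $uf_k\in J=(f_1,\ldots,f_{k-1})$, and take a
power $q>\deg u$ of $p$. By (a) and repeated use of (b), the elements
$f_1,\ldots,f_{k-1},f_k^q,\ldots,f_m^q$ are independent. As $uf_k^q\in J$, it
follows that $u\in J+(f_k^q,\ldots,f_m^q)$. Comparing degrees, we get
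$u\in J$. So the sequence is regular.

Factoring out $f_k$ therefore multiplies the Poincar\'e series by
$1-t^{d_{k,p}}$, and
$$
\sum_i\dim R^i\cdot t^i=(1-t)^{-n}\prod_{k=1}^m(1-t^{d_{k,p}}).
$$
The left side is a polynomial of degree $\tau$ which does not vanish at
$t=1$. Hence $m=n$ and $\tau=\sum d_{k,p}-n$.

\step{3}{Every torsor $E$ satisfies $\cd_p(E)\le N-\tau$.}
Over a finite field $E$ is trivial by Lang's theorem, so let $K$ be infinite.
Consider the smooth projective $K$-variety $Y=E/B$. Since $B$-torsors over
fields are trivial, every point of $Y$ with values in a field lifts to $E$.
Characters of $B$ define line bundles on $Y$, and a point $e\in E(L)$ gives an
isomorphism $X_L\cong Y_L$, $gB\mapsto egB$, which matches them with the
$\mathcal L_\chi$.

As $R^\tau\ne0$, some product of $\tau$ divisor classes on $Y$ is nonzero in
$\Ch(Y_{\bar K})$. Writing each class as a difference of very ample ones and
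expanding, we may assume that all factors are very ample. By Bertini's theorem
the product is then the class of a smooth closed subscheme of $Y$ of pure
dimension $N-\tau$. Choose a component $Z$ of it whose class in
$\Ch(Y_{\bar K})$ is nonzero. The field $K(Z)$ splits $E$, and it suffices to
show that it is $p$-generic.

Let $L$ be a splitting field. The class $[Z_L]\in\Ch(Y_L)$ is nonzero, because
$\Ch(Y_{\bar K})=\Ch(Y_{\bar L})$. By unimodularity, its product with some
class is a zero-cycle class of degree prime to $p$. This product is
represented by a cycle on $Z_L$, so $Z$ has a point with values in an
extension $L'/L$ of degree prime to $p$. Let $z\in Z$ be its image. The ring
$\mathcal O_{Z,z}$ is regular. Composing the discrete valuations defined
successively by a regular system of parameters, we obtain a $K$-place from
$K(Z)$ to $K(z)\subset L'$, as required.

\step{4}{Some torsor $E$ satisfies $\cd_p(E)\ge N-\tau$.}
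Embed $G$ in $\GL_r$ and let it act by right multiplication on the space $V$
of $r\times r$ matrices. For a closed $B$-stable subset $D\subset V$, define
the closed subset
$$
\wt D=\{(gB,v)\in X\times V\mid vg\in D\}.
$$
If $U\subset V$ is a $B$-stable subspace, then $\wt U$ is the vector bundle on
$X$ associated with $U$. We identify $\Ch(\wt U)$ with $\Ch(X)$ by pull-back.
These identifications commute with restriction to subbundles. We claim:
\begin{itemize}
\item[$(*)$] \emph{If $D\subset U$ is closed, $B$-stable and of codimension at
least $c\ge0$ in $U$, then the class $\gamma\in\Ch(\wt U)$ of any cycle on
$\wt D$ lies in the ideal $R^c\cdot\Ch(X)$.}
\end{itemize}
Use induction on $\dim U$. We may assume that $c>0$ and that $D$ is
irreducible, since the components of $D$ are $B$-stable. Then $U\neq0$. As $B$
is split solvable, $U$ contains a $B$-stable hyperplane $U'$. The normal
bundle of the divisor $\wt{U'}\subset\wt U$ is the pull-back of some
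$\mathcal L_\chi$. We compute $\gamma$ by restricting it to this divisor
(see \cite[\S\S2.3, 2.6]{Fu}).
\begin{itemize}
\item If $D\not\subset U'$, then $D\cap U'$ has codimension at least $c$ in
$U'$. The restriction is represented by a cycle on $\wt{D\cap U'}$, and the
induction hypothesis applies.
\item If $D\subset U'$, then $D$ has codimension at least $c-1$ in $U'$.
The restriction equals $\phi(\chi)\gamma'$, where $\gamma'$ is the class of the
same cycle in $\Ch(\wt{U'})$, and $\gamma'\in R^{c-1}\cdot\Ch(X)$ by
induction.
\end{itemize}
This proves $(*)$.

Let $E$ be the generic fibre of $\GL_r\to\GL_r/G$, a torsor over
$K=F(\GL_r/G)$. It is split by $L=F(V)$, since the generic point $\eta$ of $V$
lies in $E(L)$. Let $M$ be a $p$-generic splitting field of $E$. Choose an
$M$-point of $Y=E/B$, let $Z\subset Y$ be the closure of its image, and put
$c=N-\dim Z$. Then $\trdeg_KM\ge N-c$, so it remains to show that $c\le\tau$.

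Let $D$ be the closure in $V$ of the preimage of $Z$ in $E$. It is $B$-stable,
and it has codimension $c$ because $E$ is a localization of $V$. There is a
$K$-place from $M$ to an extension $L'/L$ of degree prime to $p$. Since $Z$ is
proper, the place carries our $M$-point to an $L'$-point of $Z$. Lift this
point to $E(L')$ and write the lift as $\eta g$ with $g\in G(L')$. Then
$(gB,\eta)$ is an $L'$-point of $\wt D$. Let $\Gamma\subset\wt D$ be the
closure of its image. The generic fibre of $\Gamma\to V$ is a closed point of
$X_L$ whose degree divides $[L':L]$. Hence $[\Gamma]\ne0$ in
$\Ch(X\times V)$. Now $(*)$ with $U=V$ gives $R^c\neq0$, that is, $c\le\tau$.

\medskip
Steps 3 and 4 give $\cd_p(G)=N-\tau$, and Step 2 completes the proof.
\end{proof}

\begin{rem}
The ingredients of Steps 1 and 2 are not new. Step~1 is a form of Chevalley's
lemma \cite{Ch}, whose use for the ideal $I$ goes back to Kac and Peterson
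\cite{Kc}, \cite{KP}. The usual passage from independence to regularity is the
homological theorem of Vasconcelos \cite{Va} on ideals of finite projective
dimension. Step~2 replaces it by the device behind Kunz's regularity criterion
\cite{Ku}: observation (a) is the flatness of Frobenius, and (b) is a lemma of
Lech \cite{Le}. That independence of all powers characterizes regular
sequences is noted in \cite[Prop.~3.25]{Me}. No free resolutions are needed,
and the prime $2$ plays no special role.
\end{rem}

\begin{rem}
In \cite{KM}, equality \eqref{km} comes from a study of the canonical
$p$-dimension of regular complete varieties (\S4), a theory of generically
$p$-split varieties (\S5), and a description of all rational cycles on the
flag variety of a generic torsor (\S6). Steps 3 and 4 avoid all three.
We keep from \cite{KM} the generic torsor, the use of duality, and the idea of
looking for subvarieties of $E/B$ that acquire points of degree prime to $p$.
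Choosing $Z$ smooth in Step~3 gives the required places at once. For other
upper bounds obtained from products of divisors, see \cite{Dv}. The main
shortcut is $(*)$, which gives the lower bound without correspondences and
without computing $\Ch(E/B)$. Its induction is modelled on the computation of
multidegrees by hyperplane sections, which goes back to Joseph \cite{Jo}.
\end{rem}

The values at $p=2$, found in \cite{Za} by a separate argument, now follow
from the same formula as those at odd primes.

\begin{cor}
The split groups $F_4$, $E_6$, $E_7^{sc}$, $E_7^{ad}$ and $E_8$ have canonical
$2$-dimensions $3$, $3$, $17$, $18$ and $60$, respectively.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to the degrees listed in \cite[Table~2]{Kc}:
\begin{center}
\begin{tabular}{lcl}
$G$ & $N+n$ & degrees modulo $2$\\ \hline
$F_4$ & $28$ & $2,3,8,12$\\
$E_6$ & $42$ & $2,3,5,8,9,12$\\
$E_7^{sc}$ & $70$ & $2,3,5,8,9,12,14$\\
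$E_7^{ad}$ & $70$ & $1,3,5,8,9,12,14$\\
$E_8$ & $128$ & $2,3,5,8,9,12,14,15$
\end{tabular}
\end{center}
In each row, subtract the sum of the degrees from $N+n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} Berhuy, G., Reichstein, Z. On the notion of canonical dimension
for algebraic groups. {\it Advances in Math.} 198 (2005), 128--171.

\bibitem{Ch} Chevalley, C. Invariants of finite groups generated by
reflections. {\it Amer. J. Math.} 77 (1955), 778--782.

\bibitem{De73} Demazure, M. Invariants sym\'etriques entiers des groupes de
Weyl et torsion. {\it Invent. Math.} 21 (1973), 287--301.

\bibitem{De74} Demazure, M. D\'esingularisation des vari\'et\'es de Schubert
g\'en\'eralis\'ees. {\it Ann. Sci. \'Ecole Norm. Sup.} (4) 7 (1974), 53--88.

\bibitem{Dv} Devyatov, R. An estimate of canonical dimension of groups based
on Schubert calculus. arXiv:2011.00950.

\bibitem{Fu} Fulton, W. {\it Intersection theory}. 2nd ed., Springer, 1998.

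\bibitem{Jo} Joseph, A. On the variety of a highest weight module.
{\it J. Algebra} 88 (1984), 238--278.

\bibitem{Kc} Kac, V. Torsion in cohomology of compact Lie groups and Chow
rings of reductive algebraic groups. {\it Invent. Math.} 80 (1985), 69--79.

\bibitem{KP} Kac, V., Peterson, D. Generalized invariants of groups generated
by reflections, in {\it Geometry today (Rome, 1984)}, Progr. Math. 60 (1985),
231--249.

\bibitem{KM} Karpenko, N., Merkurjev, A. Canonical $p$-dimension of algebraic
groups. {\it Advances in Math.} 205 (2006), 410--433.

\bibitem{Ki} Kitchloo, N. On the topology of Kac--Moody groups.
{\it Math. Z.} 276 (2014), 727--756.

\bibitem{Ku} Kunz, E. Characterizations of regular local rings of
characteristic $p$. {\it Amer. J. Math.} 91 (1969), 772--784.

\bibitem{Le} Lech, C. Inequalities related to certain couples of local rings.
{\it Acta Math.} 112 (1964), 69--89.

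\bibitem{Me} Meng, C. Strongly Lech-independent ideals and Lech's conjecture.
arXiv:2112.09849.

\bibitem{NNS} Neumann, F., Neusel, M., Smith, L. Rings of generalized and
stable invariants and classifying spaces of compact Lie groups.
{\it Contemp. Math.} 227 (1999), 267--285.

\bibitem{RZ} Richmond, E., Zainoulline, K. The unimodular degree and the
$w$-index of a Kac--Moody root system. arXiv:2612.12261.

\bibitem{Va} Vasconcelos, W. Ideals generated by $R$-sequences.
{\it J. Algebra} 6 (1967), 309--316.

\bibitem{Za} Zainoulline, K. Canonical $p$-dimensions of algebraic groups and
degrees of basic polynomial invariants. arXiv:math/0510167.

\end{thebibliography}

\end{document}
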